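\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Acal}{\mathcal A}
\newcommand{\LCS}{\mathcal L_{\mathsf{CS}}}
\newcommand{\M}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
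\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Complex Chern--Simons bundles by parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eriksson, Freixas i Montplet and Wentworth realized the complex Chern--Simons bundle of a family of Riemann surfaces as an intersection bundle with a holomorphic connection. They proved that it is functorial and crystalline, that its curvature is the Atiyah--Bott--Goldman form, and that it carries a complex metric. We give a short proof of this theorem, for the same bundle and the same connection, starting from the classical curvature formula for Hermitian intersection bundles. The connection is independent of choices because a holomorphic connection cannot vary over $\PP^1$. The complex metric is obtained by parallel transport along the segment joining a flat connection to the trivial one. Neither harmonic theory nor the topology of character varieties is used, and the previously excluded case of genus two and rank two is covered.
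\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The line bundles that prequantize moduli spaces of flat connections on a surface are classically built from the Chern--Simons action, as in the work of Ramadas--Singer--Weitsman \cite{RSW}, Witten \cite{Witten} and Freed \cite{Freed}. For complex gauge groups and families of Riemann surfaces, Eriksson, Freixas i Montplet and Wentworth \cite{EFW} showed that this role is played by an object of algebraic geometry: the dual of the intersection bundle $IC_2$ of Deligne and Elkik, which represents the fiber integral of the second Chern class. Their applications to projective structures and analytic torsion depend on this realization. The purpose of this article is to give a short proof of their main theorem, \cite[Theorem A]{EFW}.

Let $X\to S$ be a family of compact Riemann surfaces of genus $g\geq 2$ over a complex manifold. Write $\M(X/S)\to S$ for the relative Betti moduli space of irreducible representations in $\SL_r(\CC)$, denoted $\M^{\mathsf{ir}}_{\mathsf B}(X/S,\SL_r)$ in \cite{EFW}. It is a local system of complex manifolds over $S$ \cite[Section 6]{Simpson}. In particular, for $S$ simply connected and $0\in S$, it is the product $\M(X_0)\times S$, and we let $p_0$ be the first projection. The manifold $\M(X_0)=\M(\ov X_0)$ carries the Atiyah--Bott--Goldman form $\omega$, defined with the orientation of $X_0$ and recalled in \eqref{eq:goldman}.

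\begin{maintheorem}\label{thm:A}
The duals of the bundles $IC_2$ of the local universal flat bundles glue to a holomorphic line bundle $\LCS(X/S)$ on $\M(X/S)$. It has a canonical holomorphic connection, and the following hold for line bundles with connection.
\begin{itemize}
\item[]\textbf{Functoriality:} $\LCS(X/S)$ is compatible with every base change $S'\to S$.
\item[]\textbf{Crystalline:} for $S$ simply connected and $0\in S$, the identity of $\LCS(X_0)$ extends in exactly one way to an isomorphism $\LCS(X/S)\simeq p_0^*\LCS(X_0)$.
\item[]\textbf{Curvature:} the first Chern form of $\LCS(X_0)$ is $\omega/4\pi^2$.
\item[]\textbf{Complex metric:} $\LCS(X_0)\otimes\LCS(\ov X_0)$ has a canonical horizontal trivialization. Over the unitary representations, the second factor is the complex conjugate of the first, and the trivialization is the one defined by the Hermitian intersection metric.
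\end{itemize}
\end{maintheorem}

In \cite{EFW} the theorem is stated for $g\geq3$, and the arguments there exclude only $g=r=2$. Our proof has no exceptional case. Remarks \ref{rmk:same-connection} and \ref{rmk:same-metric} check that the connection and the complex metric are those of \cite{EFW}.

\subsection{Outline of the proof}
We start from the Hermitian theory of $IC_2$, which \cite{EFW} also takes as known. We need only its functoriality and its curvature formula, stated in Theorem \ref{thm:input}. No result proved in \cite{EFW} is used. There are three steps.

\subsubsection*{The connection}
A metric on a family of flat bundles, together with any extension of the relative connection to the total space, gives a connection on $IC_2$. We compute its curvature \emph{before} asking how it depends on these choices. The curvature has type $(2,0)$, so the connection is holomorphic. Interpolating between two sets of choices over $\PP^1$ then shows that they give the same connection. This replaces the calculus of transgression classes and the harmonic extensions of \cite[Sections 5 and 7]{EFW}.

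\subsubsection*{The crystalline property}
This follows by parallel transport along $S$, for which the fundamental group of $\M(X_0)$ is irrelevant.

\subsubsection*{The complex metric}
Write a flat connection as $d+A$ on the trivial smooth bundle. The connections $d+zA$, $z\in\CC$, are in general not flat, but they define holomorphic bundles on both $X_0$ and $\ov X_0$. The product of the two intersection bundles is flat, since the orientations are opposite, and it has a canonical generator at $z=0$. The transport of this generator to $z=1$ is the complex metric. The same segment shows that roots of unity act trivially on $IC_2$, which is all that gluing requires.

Thus we do not need the splitting principles and the formulas for tensor products and duals of \cite[Sections 2--4]{EFW}. Nor do we need the Narasimhan--Seshadri theorem, the codimension estimates, or the simple connectivity of character varieties, which enter \cite[Section 8]{EFW}.

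\subsection{Relation to earlier work}
The gauge theoretic construction \cite{RSW,Witten,Freed}, developed for families by Dupont--Johansen \cite{DJ}, leads to a topological counterpart of Theorem \ref{thm:A}. It rests on the behavior of the Chern--Simons action under gauge transformations and on its integrality, and a further comparison is required to reach $IC_2$. We share with it the facts $\pi_1(\SL_r(\CC))=\pi_2(\SL_r(\CC))=0$, but need none of these three steps. For a fixed curve, Hu \cite[Section 2]{Hu} recently constructed the holomorphic connection on the determinant of the cohomology and computed its curvature. He proves independence of the metric by the anomaly formula, and gauge invariance by an equivariant index theorem. Here Proposition \ref{prop:canonical} does the work of both, and allows the curve to vary.

Several devices below are borrowed. The definition \eqref{eq:def-D} of the connection is that of \cite{EFW}, preceded in rank one by \cite{FW}. Lemma \ref{lem:curvature} is in essence the computation of Atiyah--Bott \cite{AB} and Goldman \cite{Goldman}. Interpolation over $\PP^1$ comes from Bott--Chern theory \cite{BGS,GS}, and \cite[\S5.1]{EFW} uses it to characterize Chern--Simons integrals. Trivializing a determinant line by a flat connection on the affine space of connections is an idea of Quillen \cite{Quillen}; for compact groups, see also \cite{RSW} and \cite[Section 2]{DLZ}. Our contribution is to deduce independence of choices from holomorphicity, and to apply Quillen's idea to $X_0$ and $\ov X_0$ simultaneously.

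\subsection{Notation and conventions}\label{subsec:notation}
Put $G=\SL_r(\CC)$ and $\gfrak=\mathfrak{sl}_r(\CC)$. A \emph{family of curves} is a proper holomorphic submersion $Y\to T$ of complex manifolds whose fibers are connected Riemann surfaces of genus at least $2$. A \emph{$G$-bundle} is a holomorphic vector bundle of rank $r$ with a trivialization of its determinant. Isomorphisms, metrics and connections are required to induce the identity, the standard metric and the trivial connection on the determinant.

A connection is \emph{compatible} if its $(0,1)$ part is the Dolbeault operator. A connection whose curvature has no $(0,2)$ part is compatible with a unique holomorphic structure. Horizontal sections of a compatible connection are holomorphic. The first Chern form of a line bundle with connection is $i/2\pi$ times its curvature. We use the following consequence of parallel transport twice.
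\begin{enumerate}
\item[(P)] Given a line bundle with flat connection on $U\times V$, with $V$ connected and simply connected, a horizontal trivialization over $U\times\{v\}$ extends uniquely to one over $U\times V$.
\end{enumerate}

\section{Intersection bundles and metrics}\label{sec:input}

This section recalls the classical result on which the proof rests. For a $G$-bundle $E$ on a family of curves $Y\to T$, we write
\[
\Lambda(E)=IC_2(E)^\vee,
\]
a holomorphic line bundle on $T$. If $h$ is a metric on $E$, we denote its Chern connection by $\nabla^h$ and the curvature of the latter by $F_h$. References for the next statement are \cite[Sections 9--10]{Deligne}, \cite{Elkik1} and \cite[Section III]{Elkik2}; see also \cite[\S4.10]{GS}.

\begin{theorem}[Deligne, Elkik]\label{thm:input}
Each metric $h$ on $E$ induces a smooth Hermitian metric on $\Lambda(E)$, called the intersection metric, and the following hold.
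\begin{enumerate}
\item[(I1)] The line bundle and its metric are functorial for isomorphisms and commute with base change, compatibly with compositions.
\item[(I2)] For a single curve $X$, the line $\Lambda(\Ocal_X^r)$ has a canonical generator $\one$. It has norm one for the standard metric on $\Ocal_X^r$.
\item[(I3)] The Chern connection $D^h$ of the intersection metric has curvature $\frac{i}{4\pi}\int_{Y/T}\tr F_h^2$.
\end{enumerate}
\end{theorem}

Since $\tr F_h=0$, property (I3) is the formula $c_1(IC_2(E,h))=\int_{Y/T}c_2(E,h)$. Nothing else about $IC_2$ will be used.

\begin{remark}
Properties (I1)--(I3) are elementary, as we briefly recall. In Elkik's definition, $\Lambda(E)$ is the Deligne pairing of $r+1$ copies of $\Ocal(1)$ along $\PP(E)\to T$. It is locally generated by symbols $\langle s_0,\dots,s_r\rangle$ of meromorphic sections in general position. The construction is the same over a complex manifold as over a variety, since the relations among symbols can be checked on fibers. Let $c$ be the first Chern form of $\Ocal(1)$, and put $Z_k=\Div s_0\cap\dots\cap\Div s_{k-1}$, with $Z_0=\PP(E)$. The metric of the pairing is
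\[
\log\|\langle s_0,\dots,s_r\rangle\|=\sum_{k=0}^r\int_{Z_k/T}\log\|s_k\|\;c^{\,r-k}.
\]
After applying the Poincar\'e--Lelong formula the sum telescopes, and the first Chern form is $\int_{\PP(E)/T}c^{\,r+1}$ \cite[Proposition 8.5]{Deligne}. At the point given by a unit vector $v$, the form $c$ is the Fubini--Study form plus $\frac{i}{2\pi}\langle F_hv,v\rangle$. The mean of $\langle F_hv,v\rangle^2$ over the unit sphere is $\tr F_h^2/(r(r+1))$, so $\int_{\PP(E)/Y}c^{\,r+1}=-\tr F_h^2/8\pi^2$. This is (I3). Dividing by the same pairing for the trivial bundle ensures (I2).

One may also use Deligne's description $\Lambda(E)=\lambda(E)\otimes\lambda(\Ocal_Y)^{-r}$ by determinants of the cohomology, with the Quillen metrics of the hyperbolic fibers. Then (I3) is a case of \cite[Part I, Theorem 0.1]{BGS}. The arguments below apply unchanged to each of these descriptions.
\end{remark}

\section{Intersection connections}\label{sec:connections}

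In this section we attach a connection on $\Lambda(E)$ to a metric and a compatible connection on $E$. We then show that, for a family of flat bundles, it is holomorphic and depends only on the family.

\subsection{Construction}
Let $E$ be a $G$-bundle on $Y\to T$, with a metric $h$ and a compatible connection $\nabla$ of curvature $F_\nabla$. Write $\nabla=\nabla^h+\alpha$, so that $\alpha$ has type $(1,0)$, and let $F_s$ be the curvature of $\nabla^h+s\alpha$. Define a connection on $\Lambda(E)$ by
\begin{equation}\label{eq:def-D}
D(h,\nabla)=D^h+\frac{i}{2\pi}\int_{Y/T}\int_0^1\tr(\alpha\wedge F_s)\,ds.
\end{equation}
By (I1), it is functorial in $(E,h,\nabla)$ and commutes with base change.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item The connection $D(h,\nabla)$ is compatible.
\item Its curvature is $\frac{i}{4\pi}\int_{Y/T}\tr F_\nabla^2$.
\item If $\alpha$ vanishes at every point of the fiber $Y_t$, then $D(h,\nabla)=D^h$ at the point $t$.
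\end{enumerate}
\end{lemma}

\begin{proof}
The form $F_s$ has no $(0,2)$ part. Hence $\tr(\alpha\wedge F_s)$ has types $(3,0)$ and $(2,1)$, and its fiber integral has type $(1,0)$. This proves (1). Assertion (2) follows from (I3) and the Chern--Weil identity $\frac{d}{ds}\tr F_s^2=2\,d\tr(\alpha\wedge F_s)$. Assertion (3) is clear from \eqref{eq:def-D}.
\end{proof}

\begin{remark}\label{rmk:same-connection}
Only the $(1,1)$ part $F_h+s\,\ov\partial\alpha$ of $F_s$ contributes to \eqref{eq:def-D}. The correction term is therefore $\frac{i}{2\pi}\int_{Y/T}\tr(\alpha\wedge F_h+\frac12\alpha\wedge\ov\partial\alpha)$, which is minus the Chern--Simons integral of \cite[\S5.1]{EFW}. So $D(h,\nabla)$ is dual to the intersection connection defined in \cite[\S5.2]{EFW}.
\end{remark}

\subsection{Flat families}\label{subsec:flat}
Suppose first that $T$ is a ball. Let $\widetilde Y$ be the universal cover of $Y$, with group $\Gamma$, which is also the fundamental group of each fiber. A holomorphic map $\rho\colon T\to\Hom(\Gamma,G)$ defines a $G$-bundle $E_\rho$. Its sections are the maps $\sigma\colon\widetilde Y\to\CC^r$ with $\sigma(\gamma y)=\rho_t(\gamma)\sigma(y)$ for $y$ above $t$. Differentiation along the fibers is a flat relative connection on $E_\rho$.

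Over a general base, a \emph{flat family} is a $G$-bundle with a relative connection which is isomorphic to some $E_\rho$, locally over $T$. An \emph{extension} is a compatible connection on $Y$ which induces the relative connection.

Extensions exist. Indeed, given a metric $h$, the relative connection differs from the one induced by $\nabla^h$ by a relative $(1,0)$-form with values in traceless endomorphisms. Lift this form to a $(1,0)$-form $\alpha_h$ on $Y$, using a smooth splitting of $\Omega^1_Y\to\Omega^1_{Y/T}$. Then $\nabla^h+\alpha_h$ is an extension. If $h$ is parallel on a fiber $Y_t$, the flat connection of that fiber is its Chern connection, so $\alpha_h$ vanishes at every point of $Y_t$.

A real tangent vector $v$ at $t\in T$ gives a cocycle $\kappa_v=(\partial_v\rho)\rho^{-1}\in Z^1(\Gamma,\Ad\rho_t)$. Set
\begin{equation}\label{eq:goldman}
\omega_\rho(v,v')=\int_{Y_t}\tr(\kappa_v\cup\kappa_{v'}).
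\end{equation}
As $\rho$ is holomorphic, $\kappa_v$ is complex linear in $v$, and so $\omega_\rho$ has type $(2,0)$. When the $\rho_t$ are irreducible, $\omega_\rho$ is by definition the pullback of the Atiyah--Bott--Goldman form $\omega$ by $t\mapsto[\rho_t]$ \cite{Goldman}.

\begin{lemma}\label{lem:curvature}
For every metric $h$ and every extension $\nabla$ on $E_\rho$, the first Chern form of $D(h,\nabla)$ is $\omega_\rho/4\pi^2$.
\end{lemma}

\begin{proof}
Choose a smooth trivialization $Y\simeq\Sigma\times T$ over $T$, and real coordinates $t_j$ on $T$. As $G$ is simply connected and $\Sigma$ is a surface, $E_\rho$ has a smooth frame of determinant one. This is a map $w\colon\widetilde\Sigma\times T\to G$ with $w(\gamma x,t)=\rho_t(\gamma)w(x,t)$. In this frame,
\[
\nabla=d+A+\sum_jB_j\,dt_j,\qquad A=w^{-1}d_\Sigma w.
\]
Since $A$ is flat on each fiber,
\[
F_\nabla=\sum_jdt_j\wedge\eta_j+(\text{terms in }dt_j\wedge dt_k),\qquad \eta_j=\partial_jA-d_AB_j,
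\]
where $d_A=d_\Sigma+[A,\cdot\,]$. The function $\varphi_j=(\partial_jw)w^{-1}$ satisfies
\[
d_\Sigma\varphi_j=w(\partial_jA)w^{-1},\qquad \gamma^*\varphi_j-\Ad\rho(\gamma)\,\varphi_j=\kappa_{\partial_j}(\gamma).
\]
These equations say that $\partial_jA$ is $d_A$-closed and represents the class of $\kappa_{\partial_j}$ under the de Rham isomorphism. The same is then true of $\eta_j$. Consequently
\[
\int_{Y/T}\tr F_\nabla^2=-\sum_{j,k}\Big(\int_\Sigma\tr(\eta_j\wedge\eta_k)\Big)dt_j\wedge dt_k=-2\omega_\rho.
\]
By Lemma \ref{lem:D}\,(2), the first Chern form is $-1/8\pi^2$ times this.
\end{proof}

\begin{proposition}\label{prop:canonical}
Let $E$ be a flat family on $Y\to T$.
\begin{enumerate}
\item The connection $D_E=D(h,\nabla)$ is holomorphic, and depends neither on the metric $h$ nor on the extension $\nabla$. In particular, it is functorial for isomorphisms of flat families and commutes with base change.
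\item If a metric $h$ is parallel on $Y_t$, then $D_E=D^h$ at the point $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
In a local holomorphic frame of $\Lambda(E)$, the connection form $\theta$ of $D(h,\nabla)$ has type $(1,0)$ by Lemma \ref{lem:D}\,(1), and $d\theta$ has type $(2,0)$ by Lemma \ref{lem:curvature}. Hence $\theta$ is holomorphic.

Now let $(h_0,\nabla_0)$ and $(h_1,\nabla_1)$ be two choices. Pull $E$ back to a flat family on $Y\times\PP^1\to T\times\PP^1$, and take a smooth function $\chi\colon\PP^1\to[0,1]$ with $\chi(0)=0$ and $\chi(\infty)=1$. Let $\nabla=(1-\chi)\nabla_0+\chi\nabla_1$, and let $h$ be $(1-\chi)h_0+\chi h_1$, rescaled to have determinant one. By the first paragraph, $D(h,\nabla)$ differs from the pullback of $D(h_0,\nabla_0)$ by a holomorphic $1$-form on $T\times\PP^1$. Every such form is pulled back from $T$. This one restricts to zero on $T\times\{0\}$, so it is zero. Restriction to $T\times\{\infty\}$ gives $D(h_1,\nabla_1)=D(h_0,\nabla_0)$.

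For (2), apply Lemma \ref{lem:D}\,(3) to the extension $\nabla^h+\alpha_h$.
\end{proof}

\section{Transport from the trivial connection}\label{sec:transport}

In this section $X$ is a single curve, with underlying surface $\Sigma$ and fundamental group $\Gamma$. We join each connection to the trivial one by a segment, and obtain generators of the intersection bundles on $X$ and on $\ov X$.

\subsection{Families of connection forms}
Let $\Acal$ be the complex vector space of smooth $\gfrak$-valued $1$-forms on $\Sigma$. A \emph{holomorphic family of forms} over a complex manifold $U$ is a map $A\colon U\to\Acal$ which is smooth on $\Sigma\times U$ and holomorphic in $u\in U$. The connection $d+A$ on the trivial bundle over $\Sigma\times U$ has curvature
\[
F=(d_\Sigma A+A\wedge A)+\sum_jdu_j\wedge\frac{\partial A}{\partial u_j}.
\]
This has no $(0,2)$ part on $X\times U$, and none on $\ov X\times U$. Hence $d+A$ is a compatible connection on a $G$-bundle $E_A^+$ over $X\times U$, and on a $G$-bundle $E_A^-$ over $\ov X\times U$. With $h$ the standard metric of the trivial bundle, we put
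\[
\Lambda_A^\pm=\big(\Lambda(E_A^\pm),\,D(h,d+A)\big).
\]
These line bundles with connection on $U$ commute with base change. By Lemma \ref{lem:D}\,(2), their curvatures are the integrals over $\Sigma$ of the same form $\frac{i}{4\pi}\tr F^2$, for opposite orientations. Therefore, whether or not the forms $A_u$ are flat,
\begin{equation}\label{eq:flat}
\Lambda_A^+\otimes\Lambda_A^-\quad\text{is flat.}
\end{equation}

\begin{lemma}\label{lem:frames}
Let $\rho\colon U\to\Hom(\Gamma,G)$ be holomorphic, and let $u_0\in U$. Near $u_0$, the bundle $E_\rho$ on $\Sigma\times U$ has a smooth frame of determinant one in which the relative connection is given by a holomorphic family of forms $A$. This frame identifies $E_A^+$ and $E_A^-$ with the flat families $E_\rho$ on $X\times U$ and $\ov X\times U$.
\end{lemma}

\begin{proof}
Choose a smooth $\rho_{u_0}$-equivariant map $w_0\colon\widetilde\Sigma\to G$, as in Lemma \ref{lem:curvature}. Choose also a compactly supported smooth function $\psi$ on $\widetilde\Sigma$ with $\sum_\gamma\psi(\gamma x)=1$. The matrix
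\[
w_u(x)=\sum_{\gamma\in\Gamma}\psi(\gamma x)\,\rho_u(\gamma)^{-1}w_0(\gamma x)
\]
is $\rho_u$-equivariant, holomorphic in $u$, and equal to $w_0$ at $u=u_0$. Its determinant is a function on the compact surface $\Sigma$, so it is uniformly close to $1$ for $u$ near $u_0$. Dividing $w_u$ by the principal $r$-th root of its determinant gives the frame, with $A_u=w_u^{-1}d_\Sigma w_u$. The last assertion holds because $w^{-1}dw-A$ involves only the $du_j$, which vanish on fibers and have type $(1,0)$ for both complex structures.
\end{proof}

\begin{lemma}\label{lem:center}
Let $E$ be a flat family on a family of curves, and let $\zeta^r=1$. Then multiplication by $\zeta$ on $E$ induces the identity on $\Lambda(E)$.
\end{lemma}

\begin{proof}
By (I1) we may assume that the base is a point, so that $E\simeq E_A^+$ for some $A\in\Acal$. Consider the family $zA$, $z\in\CC$. Multiplication by $\zeta$ acts on $\Lambda(E^+_{zA})$ by a holomorphic function of $z$ whose $r$-th power is $1$, hence by a constant. At $z=0$ the whole group $G$ acts on $\Ocal_X^r$, and thus on the line $\Lambda(\Ocal_X^r)$. The latter action is trivial because $G$ is perfect. So the constant is $1$.
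\end{proof}

\subsection{Radial generators}
\begin{definition}
For $A\in\Acal$, consider the line bundles with connection $\Lambda^\pm_{zA}$ on the $z$-plane. The radial generator $\ell^\pm(A)\in\Lambda(E_A^\pm)$ is the parallel transport of $\one$ from $z=0$ to $z=1$ along the real axis. We put
\[
\tau(A)=\ell^+(A)\otimes\ell^-(A).
\]
\end{definition}

For a smooth map $\phi\colon\Sigma\to G$, write $A^\phi=\phi^{-1}A\phi+\phi^{-1}d_\Sigma\phi$. Multiplication by $\phi$ is an isomorphism $E^\pm_{A^\phi}\to E^\pm_A$.

\begin{proposition}\label{prop:radial}
\begin{enumerate}
\item For a holomorphic family of forms $A$, the section $u\mapsto\tau(A_u)$ is a horizontal trivialization of $\Lambda_A^+\otimes\Lambda_A^-$.
\item If $A\in\Acal$ is flat, the isomorphism induced by $\phi$ sends $\tau(A^\phi)$ to $\tau(A)$.
\item If $A\in\Acal$ takes values in $\mathfrak{su}_r$, then $\|\ell^+(A)\|=\|\ell^-(A)\|=1$ for the intersection metrics of the standard metric.
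\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply \eqref{eq:flat} to the family $zA_u$ over $U\times\CC$. Over $U\times\{0\}$ all the data are pulled back from a point, so $\one\otimes\one$ is horizontal there. By (P) it extends to a horizontal trivialization over $U\times\CC$. Restricting to $\{u\}\times[0,1]$, we see that its value at $(u,1)$ is $\tau(A_u)$.

(2) Since $G$ is connected and $\pi_1(G)=\pi_2(G)=0$, the map $\phi$ is smoothly homotopic to the constant map $1$. Subdividing a homotopy, we can write $\phi=e^{\xi_1}\cdots e^{\xi_n}$ with smooth maps $\xi_k\colon\Sigma\to\gfrak$. Put $\phi_z=e^{z\xi_1}\cdots e^{z\xi_n}$ for $z\in\CC$. Then $A^{\phi_z}$ is a holomorphic family of flat forms. As $\phi_z$ is holomorphic in $z$, it identifies $E^\pm_{A^{\phi_z}}$, with its relative connection, with the constant flat family of fiber $E^\pm_A$. By Proposition \ref{prop:canonical}\,(1), it therefore identifies $\Lambda^\pm_{A^{\phi_z}}$ with the constant line bundle of fiber $\Lambda(E_A^\pm)$, with the trivial connection. By (1), the image of $\tau(A^{\phi_z})$ is independent of $z$. Compare $z=0$ and $z=1$.

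(3) Write $A=A'+A''$ for the decomposition into types $(1,0)$ and $(0,1)$ on $X$, so that $(A'')^*=-A'$. The Chern connection of $E^+_{zA}$ on $X\times\CC$ is
\[
d+zA''-(zA'')^*=d+zA''+\ov zA'.
\]
Thus $\alpha=(z-\ov z)A'$, which vanishes for real $z$. By Lemma \ref{lem:D}\,(3), transport along the real axis is transport for $D^h$, and it preserves norms. Now (I2) gives $\|\ell^+(A)\|=1$. For $\ell^-(A)$, exchange $A'$ and $A''$.
\end{proof}

\section{The complex Chern--Simons line bundle}\label{sec:CS}

In this section we assemble the preceding results into a proof of Theorem \ref{thm:A}.

\subsection{Construction and functoriality}
We recall the local structure of the moduli space \cite{Goldman,Simpson}. For a single curve with fundamental group $\Gamma$, the irreducible representations in $\Hom(\Gamma,G)$ form a holomorphic principal bundle over the moduli space. Its group is $G/\mu_r$, where $\mu_r$ denotes the $r$-th roots of unity. Over a ball $B\subset S$ containing $s$, the space $\M(X/S)$ is $\M(X_s)\times B$.

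For an open set $U\subset\M(X/S)$, call a flat family on $X\times_SU\to U$ \emph{universal} if the holonomy of its fiber at each $u\in U$ has class $u$. Local sections of the principal bundle provide universal families near every point. Two local sections are locally conjugate by a holomorphic map to $G$, since $G\to G/\mu_r$ is a covering. Hence any two universal families $E$ and $E'$ are isomorphic locally over $U$.

By Schur's lemma, two local isomorphisms $E\to E'$ differ by a locally constant element of $\mu_r$. By Lemma \ref{lem:center}, they induce the same isomorphism $\Lambda(E)\to\Lambda(E')$, which is horizontal by Proposition \ref{prop:canonical}. Being independent of choices, these isomorphisms satisfy the cocycle condition.

\begin{definition}
The complex Chern--Simons bundle $\LCS(X/S)$ is the holomorphic line bundle with holomorphic connection on $\M(X/S)$ obtained by gluing the pairs $(\Lambda(E),D_E)$, where $E$ runs over all local universal families.
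\end{definition}

Let $S'\to S$ be a holomorphic map of complex manifolds, and put $X'=X\times_SS'$. The natural map $q\colon\M(X'/S')\to\M(X/S)$ pulls universal families back to universal families. Hence (I1) and Proposition \ref{prop:canonical} give a canonical isomorphism $q^*\LCS(X/S)\simeq\LCS(X'/S')$, compatible with compositions. This proves functoriality.

\subsection{Curvature and the crystalline property}
Let $S$ be simply connected, with base point $0$. The isomorphism $\M(X/S)\simeq\M(X_0)\times S$ identifies fibers by means of orientation preserving diffeomorphisms $X_s\simeq X_0$, and these preserve \eqref{eq:goldman}. Applying Lemma \ref{lem:curvature} to universal families, we find
\[
c_1(\LCS(X/S))=\frac{1}{4\pi^2}\,p_0^*\omega.
\]
When $S$ is a point, this is the curvature statement. In general, it shows that the line bundle $\LCS(X/S)\otimes p_0^*\LCS(X_0)^\vee$ on $\M(X_0)\times S$ is flat. By functoriality, the identity of $\LCS(X_0)$ is a horizontal trivialization of it over $\M(X_0)\times\{0\}$. By (P), this trivialization has a unique horizontal extension, which is necessarily holomorphic. This is the crystalline property.

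\subsection{Complex metrics}
Let $m\in\M(X_0)=\M(\ov X_0)$, and choose a flat form $A\in\Acal$ whose holonomy has class $m$. By construction, the fiber of $\LCS(X_0)\otimes\LCS(\ov X_0)$ at $m$ is canonically $\Lambda(E_A^+)\otimes\Lambda(E_A^-)$. We define
\[
\tau(m)=\tau(A).
\]
Any other choice of form is $A^\phi$ for some $\phi\colon\Sigma\to G$, so $\tau(m)$ is well defined by Proposition \ref{prop:radial}\,(2). By Lemma \ref{lem:frames}, near any point the universal families on $X_0$ and $\ov X_0$ are $E_A^+$ and $E_A^-$, for one holomorphic family of forms $A$. Proposition \ref{prop:radial}\,(1) then shows that $\tau$ is a horizontal trivialization of $\LCS(X_0)\otimes\LCS(\ov X_0)$. This is the complex metric.

It remains to restrict $\tau$ to the real submanifold $\M^{\mathsf u}\subset\M(X_0)$ of unitary classes. By Schur's lemma, the flat bundle attached to a point of $\M^{\mathsf u}$ has a unique parallel metric of determinant one. So $\LCS(X_0)$ and $\LCS(\ov X_0)$ carry intersection metrics over $\M^{\mathsf u}$.

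These metrics are smooth and parallel along $\M^{\mathsf u}$. Indeed, take a universal family $E_\rho$ over a small open set $U$. For $u\in U\cap\M^{\mathsf u}$, the $\rho_u$-invariant Hermitian forms make up the one-dimensional kernel of a linear system depending smoothly on $u$. The parallel metrics thus vary smoothly over $U\cap\M^{\mathsf u}$. Extend them to a metric $h$ on $E_\rho$. By Proposition \ref{prop:canonical}\,(2), the connection $D_{E_\rho}$ agrees with the unitary connection $D^h$ at every point of $U\cap\M^{\mathsf u}$, as required.

For $m\in\M^{\mathsf u}$, the flat bundle has a smooth orthonormal frame of determinant one, because $\SU_r$ is simply connected. Thus $m$ is represented by a flat $\mathfrak{su}_r$-valued form $A$, and the parallel metric is the standard one. Define a linear isomorphism
\[
\iota\colon\ov{\LCS(X_0)}_m\longrightarrow\LCS(\ov X_0)_m,\qquad\ov{\ell^+(A)}\longmapsto\ell^-(A).
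\]
By Proposition \ref{prop:radial}\,(3), $\iota$ is an isometry, and
\begin{equation}\label{eq:hermitian}
v\otimes\iota(\ov v)=\|v\|^2\,\tau(m)\qquad\text{for all }v\in\LCS(X_0)_m.
\end{equation}
Equation \eqref{eq:hermitian} determines $\iota$ in terms of $\tau$ and the metric. Hence $\iota$ is independent of $A$, and it is smooth and horizontal along $\M^{\mathsf u}$. So, over the unitary locus, $\LCS(\ov X_0)$ is the complex conjugate of $\LCS(X_0)$ as a Hermitian line bundle with connection. Under this identification, \eqref{eq:hermitian} reads $\tau=v\otimes\ov v/\|v\|^2$, which is the trivialization defined by the intersection metric. The proof of Theorem \ref{thm:A} is complete.\qed

\begin{remark}\label{rmk:same-metric}
In \cite[\S8.3]{EFW}, the two bundles are identified as conjugates by combining complex conjugation with a functorial duality isometry $\Lambda(E)\simeq\Lambda(E^\vee)$ which preserves $\one$. Any identification of this kind equals $\iota$. Indeed, let $A$ be $\mathfrak{su}_r$-valued. The conjugate dual of the Dolbeault operator $\ov\partial+zA''$ is $\partial+\ov zA'$, so the conjugate dual of the family $E^+_{zA}$ is the family $E^-_{\ov zA}$. The resulting holomorphic isometry of intersection bundles commutes with Chern transport along the real axis. It therefore sends $\ov{\ell^+(A)}$ to $\ell^-(A)$. The complex metric of \cite{EFW} is the unique holomorphic extension of the Hermitian metric, so it coincides with $\tau$.
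\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BGS} J.-M. Bismut, H.~Gillet and C.~Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles I, II, III}, Comm. Math. Phys. \textbf{115} (1988), 49--78, 79--126, 301--351.

\bibitem{DLZ} G.~Dai, R.~Liang and Y.~Zhang, \emph{Quantization commutes with reduction of Chern--Simons gauge theory}, arXiv:2601.09666 (2026).

\bibitem{Deligne} P.~Deligne, \emph{Le d\'eterminant de la cohomologie}, Current trends in arithmetical algebraic geometry, Contemp. Math., vol.~67, Amer. Math. Soc., 1987, pp.~93--177.

\bibitem{DJ} J.~L. Dupont and F.~L. Johansen, \emph{Remarks on determinant line bundles, Chern--Simons forms and invariants}, Math. Scand. \textbf{91} (2002), 5--26.

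\bibitem{Elkik1} R.~Elkik, \emph{Fibr\'es d'intersections et int\'egrales de classes de Chern}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 195--226.

\bibitem{Elkik2} R.~Elkik, \emph{M\'etriques sur les fibr\'es d'intersection}, Duke Math. J. \textbf{61} (1990), 303--328.

\bibitem{EFW} D.~Eriksson, G.~Freixas i Montplet and R.~A. Wentworth, \emph{Complex Chern--Simons bundles in the relative setting}, arXiv:2109.02033 (2021).

\bibitem{Freed} D.~S. Freed, \emph{Classical Chern--Simons theory, I}, Adv. Math. \textbf{113} (1995), 237--303.

\bibitem{FW} G.~Freixas i Montplet and R.~A. Wentworth, \emph{Deligne pairings and families of rank one local systems on algebraic curves}, J. Differential Geom. \textbf{115} (2020), 475--528.

\bibitem{GS} H.~Gillet and C.~Soul\'e, \emph{Characteristic classes for algebraic vector bundles with Hermitian metric, I}, Ann. of Math. (2) \textbf{131} (1990), 163--203.

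\bibitem{Goldman} W.~M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{Hu} T.~Hu, \emph{Simpson's closedness conjecture in arbitrary rank}, arXiv:2610.03542 (2026).

\bibitem{Quillen} D.~Quillen, \emph{Determinants of Cauchy--Riemann operators on Riemann surfaces}, Funktsional. Anal. i Prilozhen. \textbf{19} (1985), no.~1, 37--41.

\bibitem{RSW} T.~R. Ramadas, I.~M. Singer and J.~Weitsman, \emph{Some comments on Chern--Simons gauge theory}, Comm. Math. Phys. \textbf{126} (1989), 409--420.

\bibitem{Simpson} C.~T. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety, II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{80} (1994), 5--79.

\bibitem{Witten} E.~Witten, \emph{Quantization of Chern--Simons gauge theory with complex gauge group}, Comm. Math. Phys. \textbf{137} (1991), 29--66.

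\end{thebibliography}

\end{document}
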